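\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\infV{\underline{V}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\title[Exponential tails of truncated BRW martingales]
{A short proof of exponential tails for truncated branching random walk martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ma and Maillard proved that killing a branching random walk below the origin gives an
exponential tail to its Malthusian martingale and, in the boundary case, to its derivative
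martingale. We deduce both theorems, under their original hypotheses, from one elementary
lemma on exponential supermartingales. The proof needs no spine decomposition, conditioned
random walk or excursion estimate, and it bounds the supremum over all generations.
\end{abstract}

\maketitle

\section{Main Results}

Let $\Xi$ be a point process on $\R$, possibly with infinitely many points. In the associated
branching random walk (BRW), an ancestor sits at the origin, and each particle has children
whose positions relative to its own form an independent copy of $\Xi$. We write $|u|$ for the
generation of a particle $u$, $V(u)$ for its position, and $\infV(u)$ for the lowest position
on its ancestral line, endpoints included. Let
\[
  \Phi(\theta):=\ln\E\Big[\sum_{|u|=1}e^{-\theta V(u)}\Big].
\]
Our standing assumptions are those of \cite{MM25}: $\Phi(0)\in(0,\infty]$, $\Phi(1)=0$, and
$\Phi$ is finite near $1$.

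Shift the BRW by $x\ge0$ and kill the particles that enter $(-\infty,0)$. Given a measurable
weight $h\colon[0,\infty)\to[0,\infty)$, the total weight of generation $n$ is
\[
  Z_n^{(x)}(h):=\sum_{|u|=n}h(x+V(u))\,\ind{x+\infV(u)\ge0}.
\]
The truncated additive martingale $W_n^{(x)}$ is obtained from the weight $t\mapsto e^{-t}$.
In the boundary case $\Phi'(1)=0$, the truncated derivative martingale $D_n^{(x)}$ is obtained
from the weight $t\mapsto R(t)e^{-t}$, where $R$ is the renewal function recalled in
\S\ref{sec:prelim}. Both are non-negative supermartingales, so they have almost sure limits
$W_\infty^{(x)}$ and $D_\infty^{(x)}$. Put
\[
  W_*^{(x)}:=\sup_{n\ge0}W_n^{(x)},\qquad D_*^{(x)}:=\sup_{n\ge0}D_n^{(x)}.
\]
We say that $Y\ge0$ \emph{has an exponential moment} if $\E[e^{\eta Y}]<\infty$ for some
$\eta>0$.

\begin{theorem}[Additive case]\label{thm:W}
Assume that $\Phi'(1)<0$ and that $W_1:=\sum_{|u|=1}e^{-V(u)}$ has an exponential moment.
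Write $\kappa:=\inf\{\theta>1:\Phi(\theta)\ge0\}\in(1,\infty]$. For each $\gamma\in(1,\kappa)$
one can find $C,c>0$ with
\[
  \P\big(W_*^{(x)}>y\big)\le C\,e^{-\gamma x}\,e^{-cy},\qquad x\ge0,\ y\ge1.
\]
\end{theorem}

\begin{theorem}[Boundary case]\label{thm:D}
Assume that $\Phi'(1)=0$ and that $X:=\sum_{|u|=1}(1+V(u)_+)e^{-V(u)}$ has an exponential
moment. One can find $C,c>0$ with
\[
  \P\big(D_*^{(x)}>y\big)\le C\,R(x)e^{-x}\,e^{-cy},\qquad x\ge0,\ y\ge1.
\]
\end{theorem}

Since $W_n^{(x)}\le W_*^{(x)}$ and $D_n^{(x)}\le D_*^{(x)}$ for every $n\in\N\cup\{\infty\}$,
these statements contain the two main results of Ma and Maillard
\cite[Theorems 1.1 and 1.2]{MM25}. The contribution of this note is the proof.

\subsection{Background and related work}

Without killing, the martingale limits typically have polynomial tails; see Liu \cite{Liu00}
for the additive martingale and Buraczewski, Iksanov and Mallein \cite{BIM21} for the
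derivative martingale. For non-negative displacements, where killing has no effect, R\"osler
\cite{Ros92} obtained exponential moments by propagating a bound $\exp(\theta+K\theta^2)$ on
the moment generating function from one generation to the next.

The only earlier proofs of the bounds above that we know are those of \cite{MM25}. In the
additive case, Ma and Maillard run R\"osler's induction with the bound
$\exp(\theta e^{-x}+K\theta^\rho e^{-\rho x})$, under an extra moment assumption. They report
that they could not extend this argument to the boundary case. There they use a spine
decomposition, which leads to a perpetuity driven by a random walk conditioned to stay
non-negative. They control this perpetuity by cutting the walk into excursions at each level
and estimating the number of excursions and their local times. An adaptation of this second
method, which removes the extra assumption in the additive case, is sketched in
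\cite[Remark 3.4]{MM25}.

Our proof belongs to the first line of argument, and its general principle is well known.
Alsmeyer and Dyszewski \cite{AD17} bound moment generating functions by supersolutions of the
smoothing equation. Berestycki, Brunet, Harris and Mi{\l}o\'s \cite{BBHM17} use a product
supermartingale to bound exponential moments of the number of absorbed particles in branching
Brownian motion; for such products see also Neveu \cite{Nev88}. Perturbing an exponential by a
faster one is a familiar way of building sub- and supersolutions of KPP-type equations. In the
additive case we also take two ideas from \cite[Section 2]{MM25}: the correction $e^{-\rho x}$,
and the use of the global minimum to recover the decay in $x$. What we add is the first-moment
criterion of Lemma~\ref{lem:main} and the weight of Lemma~\ref{lem:g}, which makes the
criterion applicable in the boundary case.

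\subsection{Proof ideas}

We look for a weight $h$, slightly larger than the one of interest, for which
$\exp(\theta Z_n^{(x)}(h))$ is a supermartingale. Expanding the exponential over one
generation produces a quadratic error of order $\theta^2h(x)^2$, which is roughly
$\theta^2e^{-2x}$. For small $\theta$, this error is absorbed if a particle at $x$ loses a mean
weight $\delta e^{-\rho x}$ when it reproduces, with $\rho<2$. We create such a loss by taking
\[
  h(t)=e^{-t}+e^{-\rho t}\quad\text{if }\Phi'(1)<0,\qquad
  h(t)=R(t)e^{-t}+Ae^{-t}-e^{-3t/2}\quad\text{if }\Phi'(1)=0.
\]
The key is the sign of the last term. In the boundary case $\Phi\ge0$, so without killing no
weight $e^{-\rho t}$ decreases in mean. But $e^{-3t/2}$ strictly \emph{increases} in mean, and
we can subtract it. The term $Ae^{-t}$, whose mean never increases, keeps the correction
non-negative and compensates for the particles that are killed.

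\subsection{Outlook and open problems}

Conjecture 1.3 of \cite{MM25} predicts asymptotic equivalents in which the dependence on $x$
is $e^{-\kappa x}$ and $e^{-x}$, respectively. Remark~\ref{rem:sharp}, which is not needed for
the theorems, shows that our weights give an upper bound of this order in the boundary case.
We do not obtain the equivalents, nor the best constant $c$.

\subsection{Overview of paper}

Section~\ref{sec:W} contains the general lemma and the proof of Theorem~\ref{thm:W}.
Section~\ref{sec:D} applies the same lemma to prove Theorem~\ref{thm:D}.

\section{Truncated Additive Martingales}\label{sec:W}

The following lemma holds for any BRW. Its hypotheses involve the first generation only.

\begin{lemma}\label{lem:main}
Let $h$ be a bounded weight. Suppose that there are $\rho,\delta>0$ and a random variable
$Y\ge0$ with an exponential moment such that, for every $x\ge0$,
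\begin{align}
  \E\big[Z_1^{(x)}(h)\big]&\le h(x)-\delta e^{-\rho x},\label{eq:loss}\\
  Z_1^{(x)}(h)&\le e^{-\rho x/2}\,Y\quad\text{a.s.}\label{eq:size}
\end{align}
Then there are $C,\theta>0$ such that
\[
  \P\Big(\sup_{n\ge0}Z_n^{(x)}(h)>y\Big)\le C\,h(x)\,e^{-\theta y},\qquad x\ge0,\ y\ge1.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:W} assuming Lemma~\ref{lem:main}]
By the definition of $\kappa$, we have $\Phi<0$ on $(1,\kappa)$. Take
$\rho\in(1,\kappa\wedge2)$ and $h(t):=e^{-t}+e^{-\rho t}$. Ignoring the killing gives
\[
  \E\big[Z_1^{(x)}(h)\big]\le e^{-x}+e^{\Phi(\rho)}e^{-\rho x}
  =h(x)-\big(1-e^{\Phi(\rho)}\big)e^{-\rho x},
\]
which is \eqref{eq:loss}. Since $h(t)\le2e^{-t}$ for $t\ge0$, we have
$Z_1^{(x)}(h)\le2e^{-x}W_1$, so \eqref{eq:size} holds with $Y=2W_1$. As
$W_n^{(x)}\le Z_n^{(x)}(h)$, the lemma provides $C_1,\theta>0$ with
\begin{equation}\label{eq:in-y}
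  \P\big(W_*^{(x)}>y\big)\le C_1e^{-\theta y},\qquad x\ge0,\ y\ge1.
\end{equation}

To get the decay in $x$, take $\beta\in(\gamma,\kappa)$ and $p:=\sqrt{\gamma/\beta}\in(0,1)$.
By Markov's inequality,
\[
  \P\big(\exists u:V(u)<-px\big)
  \le e^{-\beta px}\sum_{n\ge0}\E\Big[\sum_{|u|=n}e^{-\beta V(u)}\Big]
  =\frac{e^{-\beta px}}{1-e^{\Phi(\beta)}}.
\]
Outside this event no particle is killed, whether the shift is $x$ or $px$, and so
$W_*^{(px)}=e^{(1-p)x}W_*^{(x)}$. Applying \eqref{eq:in-y} to $W_*^{(px)}$, we find $C_2$ such
that
\begin{equation}\label{eq:in-x}
  \P\big(W_*^{(x)}>1\big)
  \le\frac{e^{-\beta px}}{1-e^{\Phi(\beta)}}+C_1\exp\big(-\theta e^{(1-p)x}\big)
  \le C_2e^{-\beta px},\qquad x\ge0.
\end{equation}
For $y\ge1$, both \eqref{eq:in-y} and \eqref{eq:in-x} bound $\P(W_*^{(x)}>y)$. Hence
\[
  \P\big(W_*^{(x)}>y\big)\le\big(C_2e^{-\beta px}\big)^{p}\big(C_1e^{-\theta y}\big)^{1-p}
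  =C_1^{1-p}C_2^{p}\,e^{-\gamma x}\,e^{-(1-p)\theta y}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Choose $\theta>0$ so small that $\theta\,\E[Y^2e^{\theta Y}]\le\delta$. Using
$e^s\le1+s+s^2e^s$ for $s\ge0$, and then \eqref{eq:loss} and \eqref{eq:size}, we get for every
$x\ge0$
\begin{equation}\label{eq:one-step}
  \E\big[e^{\theta Z_1^{(x)}(h)}\big]
  \le1+\theta h(x)-\theta\delta e^{-\rho x}+\theta^2e^{-\rho x}\,\E\big[Y^2e^{\theta Y}\big]
  \le e^{\theta h(x)}.
\end{equation}
Let $\mathcal F_n$ be the $\sigma$-field of the BRW up to generation $n$. Given
$\mathcal F_n$, the variable $Z_{n+1}^{(x)}(h)$ is a sum of independent terms, one for each
surviving particle $u$ of generation $n$. The term of $u$ has the law of $Z_1^{(z)}(h)$ at
$z=x+V(u)$. Thus \eqref{eq:one-step} gives
\[
  \E\big[e^{\theta Z_{n+1}^{(x)}(h)}\,\big|\,\mathcal F_n\big]
  \le\prod_{|u|=n,\ x+\infV(u)\ge0}e^{\theta h(x+V(u))}
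  =e^{\theta Z_n^{(x)}(h)},
\]
where monotone convergence covers the case of infinitely many particles. So
$e^{\theta Z_n^{(x)}(h)}-1$ is a non-negative supermartingale started from
$e^{\theta h(x)}-1$. By the maximal inequality for non-negative supermartingales,
\begin{equation}\label{eq:maximal}
  \P\Big(\sup_{n\ge0}Z_n^{(x)}(h)>y\Big)\le\frac{e^{\theta h(x)}-1}{e^{\theta y}-1},
  \qquad y>0.
\end{equation}
The numerator is at most $\theta e^{\theta\|h\|_\infty}h(x)$, and for $y\ge1$ the denominator
is at least $(1-e^{-\theta})e^{\theta y}$.
\end{proof}

\section{Truncated Derivative Martingales}\label{sec:D}

\subsection{Definitions and preliminaries}\label{sec:prelim}

From now on $\Phi'(1)=0$.

\subsubsection*{Associated random walk.}
Let $(S_n)_{n\ge0}$ be the random walk started at $0$ whose steps satisfy
\[
  \mathbf E[\varphi(S_1)]=\E\Big[\sum_{|u|=1}\varphi(V(u))e^{-V(u)}\Big]
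\]
for all measurable $\varphi\ge0$. Its mean step is $-\Phi'(1)=0$. The step is not almost surely
zero, for otherwise all displacements would vanish and we would have $\Phi(0)=\Phi(1)=0$.
Jensen's inequality is therefore strict, and gives
\begin{equation}\label{eq:jensen}
  e^{\Phi(3/2)}=\mathbf E\big[e^{-S_1/2}\big]>1.
\end{equation}

\subsubsection*{Associated renewal function.}
Let $0=H_0<H_1<\cdots$ be the absolute values of the strict descending ladder heights of
$(S_n)$, and let $R(t):=\sum_{k\ge0}\mathbf P(H_k\le t)$ for $t\ge0$. Like every renewal
function, $R$ is finite, non-decreasing and subadditive (see \cite[Chapter XI]{Fel71}; for
$R(s+t)\le R(s)+R(t)$, restart at the first renewal after $s$). Since $R(0)=1$, it follows that
\begin{equation}\label{eq:R-linear}
  1\le R(t)\le R(1)(1+t),\qquad t\ge0.
\end{equation}
We also use the classical identity $\mathbf E[R(x+S_1)\ind{x+S_1\ge0}]=R(x)$ for $x\ge0$,
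valid for every centered non-degenerate walk \cite{Tan89}. In terms of the weight
$f(t):=R(t)e^{-t}$, it reads
\begin{equation}\label{eq:harmonic}
  \E\big[Z_1^{(x)}(f)\big]=f(x),\qquad x\ge0.
\end{equation}
This is just the statement that $D_n^{(x)}=Z_n^{(x)}(f)$ is a martingale.

\subsection{Proof of Theorem~\ref{thm:D}}

By \eqref{eq:harmonic}, the weight $f$ loses nothing in mean. The next lemma supplies the loss
required in \eqref{eq:loss}.

\begin{lemma}\label{lem:g}
There are $A\ge2$ and $\delta>0$ such that the weight $g(t):=Ae^{-t}-e^{-3t/2}$ satisfies
\[
  \E\big[Z_1^{(x)}(g)\big]\le g(x)-\delta e^{-3x/2},\qquad x\ge0.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:D} assuming Lemma~\ref{lem:g}]
Let $h:=f+g$. By \eqref{eq:harmonic} and Lemma~\ref{lem:g}, it satisfies \eqref{eq:loss} with
$\rho=3/2$. By \eqref{eq:R-linear}, we have $f\le h\le(1+A)f$ and $h$ is bounded. Moreover
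$R(x+v)\le R(1)(1+x)(1+v_+)$ whenever $x\ge0$ and $x+v\ge0$, so
\[
  Z_1^{(x)}(h)\le(1+A)R(1)\,(1+x)e^{-x}X\le4(1+A)R(1)\,e^{-3x/4}X.
\]
This is \eqref{eq:size}. Lemma~\ref{lem:main} now shows that, for $x\ge0$ and $y\ge1$,
\[
  \P\big(D_*^{(x)}>y\big)\le\P\Big(\sup_{n\ge0}Z_n^{(x)}(h)>y\Big)
  \le C(1+A)\,R(x)e^{-x}\,e^{-\theta y}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:g}]
As $A\to\infty$, monotone convergence gives
\[
  m_A:=\E\Big[\sum_{|u|=1}\min\big\{Ae^{-V(u)},\,e^{-3V(u)/2}\big\}\Big]
  \ \uparrow\ e^{\Phi(3/2)}.
\]
By \eqref{eq:jensen} we may fix $A\ge2$ with $m_A>1$; note that $m_A\le A<\infty$. For all
$x\ge0$ and $v\in\R$,
\[
  g(x+v)\ind{x+v\ge0}\le Ae^{-x}e^{-v}-e^{-3x/2}\min\big\{Ae^{-v},\,e^{-3v/2}\big\}.
\]
Indeed, bounding the minimum by its first entry shows that the right side is non-negative,
which settles the case $x+v<0$. Bounding it by its second entry settles the case $x+v\ge0$.
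Sum over $v=V(u)$, $|u|=1$, and take expectations. Since $\Phi(1)=0$, we obtain
\[
  \E\big[Z_1^{(x)}(g)\big]\le Ae^{-x}-m_Ae^{-3x/2}=g(x)-(m_A-1)e^{-3x/2}.\qedhere
\]
\end{proof}

Both theorems are now proved.

\begin{remark}\label{rem:sharp}
The same weights show that the factor $R(x)$ can be deleted from Theorem~\ref{thm:D}. Since
$g(t)\ge e^{-t}$, we have $h\le Kg$ on $[0,1)$ with $K:=1+R(1)$. The weight $Kg$ satisfies
\eqref{eq:loss} by Lemma~\ref{lem:g}, and \eqref{eq:size} because $g\le h$. So
\eqref{eq:one-step} holds for both $h$ and $Kg$ with a common $\theta>0$.

Weight a surviving particle $u$ by $Kg(x+V(u))$ if $x+\infV(u)\ge1$, and by $h(x+V(u))$
otherwise. A child that does not use the function of its parent has switched from $Kg$ to $h$
and lies in $[0,1)$, where the switch can only lower its weight. Hence the exponential of
$\theta$ times the total weight is still a supermartingale. The initial weight is at most
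$Kg(x)\le KAe^{-x}$. As in \eqref{eq:maximal}, the variable
\[
  \Delta^{(x)}:=\sup_{n\ge0}\sum_{|u|=n}f(x+V(u))\,\ind{0\le x+\infV(u)<1}
\]
therefore satisfies $\P(\Delta^{(x)}>y)\le Ce^{-x}/(e^{\theta y}-1)$ for all $x\ge0$ and $y>0$.

Subadditivity and $R\ge1$ give $f(k+t)\le2f(k)f(t)$ for $k,t\ge0$. Sorting the particles by
the integer part $k$ of $x+\infV(u)$, we get
$D_*^{(x)}\le2\sum_{0\le k\le x}f(k)\Delta^{(x-k)}$. Choose $a>0$ with
$2a\sum_{k\ge0}f(k)e^{k/2}\le1$. Then, for $x\ge0$ and $y\ge1$,
\begin{align*}
  \P\big(D_*^{(x)}>y\big)
  &\le\sum_{0\le k\le x}\P\big(\Delta^{(x-k)}>ae^{k/2}y\big)\\
  &\le Ce^{-x}\sum_{k\ge0}\frac{e^{k}}{\exp(a\theta e^{k/2}y)-1}
  \le C'e^{-x}e^{-a\theta y},
\end{align*}
where the last step uses $e^{k/2}y\ge y+e^{k/2}-1$.
\end{remark}

\end{document}
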